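\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Zariski-closures of reflection groups]{Zariski-Closures of Linear
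Reflection Groups via a Commutator Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E40, 20F55}
\keywords{Coxeter groups, reflection groups, Zariski-closure}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Audibert, Douba, Lee, and
Marquis that an irreducible linear reflection group which is not virtually
abelian is Zariski-dense in an orthogonal group or in $\SL^\pm(V)$. The two
alternatives are read off from one identity between block matrices. No convex
geometry, no structure theory of Lie algebras, and no classification is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{reflection} of a finite-dimensional real vector space $V$ is a linear
involution whose fixed vectors form a hyperplane. Vinberg's theory \cite{Vin}
realizes Coxeter groups as discrete groups generated by such maps, often in many
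inequivalent ways. All of these groups lie in
$\SL^\pm(V)=\{g\in\GL(V)\mid\det g=\pm1\}$, and in order to use them as a supply
of thin groups one has to know when they are Zariski-dense there. Audibert,
Douba, Lee, and Marquis answered this question with the following theorem, of
which we give a new proof.

\begin{theorem}[{\cite[Thm.~1.1]{ADLM}}]\label{thm:main}
Let $\rho:W\to\GL(V)$ be an irreducible representation of a finitely generated
Coxeter group $W$ as a reflection group (Def.~\ref{def:refl}), and let $G$ be
the Zariski-closure of $\rho(W)$. Assume that $W$ is not virtually abelian.
\begin{enumerate}
\item\label{item:O} If $f$ is a nonzero $\rho$-invariant symmetric bilinear form
on $V$, then $G=\Or_f(V)$.
\item\label{item:SL} If there is no such form, then $G=\SL^\pm(V)$.
\end{enumerate}
\end{theorem}

For the geometric representation, Item (\ref{item:O}) goes back to Benoist and
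de la Harpe \cite{BdlH}, and Marquis \cite{Mar} obtained the theorem for
$2$-perfect polytopes. The general proof in \cite{ADLM} has two stages. First,
quasi-Lann\'er subgroups and convex projective geometry are used to produce an
element conjugate to $\diag(\lambda,1,\dots,1,\lambda^{-1})$ with $\lambda>1$.
Then the irreducible semisimple complex groups containing such an element are
determined, by means of the classification of minuscule and quasi-minuscule
representations and Dynkin's work on maximal subgroups.

Both stages can be avoided by working with the reflections themselves. A
reflection splits the Lie algebra $\g$ of $G$ into a block-diagonal and an
off-diagonal part, and the latter carries a natural alternating form $\omega$.
If $\omega$ is nonzero, a double commutator shows that $\g=\sll(V)$. If $\omega$
is zero, the off-diagonal part is the graph of a symmetric matrix, and this
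matrix gives the invariant form. The whole argument takes place over $\R$. From
Vinberg's theory it uses only that $\rho$ is injective, and from the theory of
algebraic groups only the generalities recalled in \S\ref{sec:closures}.

\subsection{Relation to previous work of Beukers and Heckman}
The closest earlier result is \cite[Prop.~6.4]{BH}; see also
\cite[Thm.~1.4]{Katz}. It says in particular that a connected irreducible
algebraic subgroup of $\SL_n(\Cb)$ normalized by a reflection of order two is
$\SL_n(\Cb)$ or a special orthogonal group. Theorem~\ref{thm:lie} below is a real
version of this statement, and we do not claim the statement as new. We prove it
from scratch, since it is where the difficulty of Theorem~\ref{thm:main} lies.
The splitting of $\g$ and the invariant subspace of Lemma~\ref{lem:onto} should
also be credited to Beukers and Heckman.\footnote{We take their statement from
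its quotation in \cite{GK}, and rely on recollection for their method.} Our
contribution is to finish from there with the single identity \eqref{eq:key}, and
to combine this with Proposition~\ref{prop:irr} into a self-contained proof of
Theorem~\ref{thm:main}.

Two other ideas have precedents. The identity \eqref{eq:key} is an analogue of
the curvature formula of complex projective space, and we use it in the way one
shows that a curvature-invariant subspace there is complex or totally real; see
Chen--Ogiue \cite{CO}. The proof of Proposition~\ref{prop:irr} adapts the
classical observation that an imprimitive irreducible reflection group is
monomial; see \cite{Coh}, and \cite[Prop.~3.23]{DGKLM} for strong irreducibility
in Vinberg's setting. For infinite irreducible groups generated by Euclidean
reflections, density in the orthogonal group is due to Eaton and
Perlman~\cite{EP}. None of the results in this subsection is assumed below.

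\subsection*{Organization of the paper}
Definitions and background are collected in \S\ref{sec:prelim}. We show in
\S\ref{sec:irr} that $\g$ acts irreducibly, identify $\g$ in \S\ref{sec:lie},
and deduce Theorem~\ref{thm:main} in \S\ref{sec:proof}.

\section{Reflection groups and their Zariski-closures}\label{sec:prelim}

\subsection{Reflection groups}
Let $W$ be a Coxeter group with finite Coxeter generating set $S$, and write
$m_{st}$ for the order of $st$.

\begin{definition}\label{def:refl}
A homomorphism $\rho:W\to\GL(V)$ is a \emph{representation of $W$ as a
reflection group} if each $s\in S$ acts by $x\mapsto x-\alpha_s(x)v_s$, where
$\alpha_s\in V^*$, $v_s\in V$, and the numbers $A_{st}=\alpha_s(v_t)$ satisfy:
\begin{itemize}
\item $A_{ss}=2$, and for $s\neq t$ we have $A_{st}\leq0$, with equality exactly
when $m_{st}=2$;
\item $A_{st}A_{ts}=4\cos^2(\pi/m_{st})$ if $m_{st}<\infty$, and
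$A_{st}A_{ts}\geq4$ if $m_{st}=\infty$;
\item the cone $\bigcap_{s\in S}\{\alpha_s\leq0\}$ has an interior point.
\end{itemize}
\end{definition}

\begin{theorem}[{Tits, Vinberg \cite[Thm.~2]{Vin}}]\label{thm:faithful}
Every representation of $W$ as a reflection group is injective.
\end{theorem}

\subsection{Zariski-closures}\label{sec:closures}
We will use two textbook facts.
\begin{itemize}
\item The Zariski-closure $G$ of a subgroup of $\GL(V)$ is a Lie group with
finitely many connected components. Its identity component $G^\circ$ is
generated by $\exp\g$, where $\g$ is the Lie algebra of $G$, and $G$
normalizes~$\g$.
\item The group $\SL(V)$ is connected. For a nondegenerate symmetric bilinear
form $f$, the identity component of $\SO_f(V)$ is Zariski-dense in $\SO_f(V)$.
\end{itemize}

\section{The Lie algebra acts irreducibly}\label{sec:irr}

This section contains the only use of the hypothesis that the group is not
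virtually abelian.

\begin{proposition}\label{prop:irr}
Let $\Gamma<\GL(V)$ be irreducible, generated by reflections, and not virtually
abelian. Then the Lie algebra $\g$ of its Zariski-closure $G$ acts irreducibly
on~$V$.
\end{proposition}

\begin{proof}
Let $U$ be a minimal nonzero $\g$-invariant subspace, and suppose that $U\neq V$.
Since $\Gamma$ normalizes $\g$, all the translates $\gamma U$, $\gamma\in\Gamma$,
are $\g$-invariant. Some reflection $\sigma\in\Gamma$ does not preserve $U$, and
then $U\cap\sigma U=0$ by minimality. Thus $U$ meets the fixed hyperplane of
$\sigma$ trivially, so $U$ is a line. The lines $\gamma U$ span $V$, hence $\g$ is
diagonal in a suitable basis. It follows that $G^\circ$ is abelian, and so is the
finite-index subgroup $\Gamma\cap G^\circ$ of $\Gamma$, a contradiction.
\end{proof}

\section{Lie algebras normalized by a reflection}\label{sec:lie}

We now determine the Lie algebras that can occur.

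\begin{theorem}\label{thm:lie}
Let $\g\subset\sll(V)$ be a Lie subalgebra that acts irreducibly on $V$ and is
normalized by a reflection $\sigma$. Then either $\g=\sll(V)$, or $\g=\so_f(V)$
for a nondegenerate symmetric bilinear form $f$. In the second case, every
reflection normalizing $\g$ preserves~$f$.
\end{theorem}

\subsection{Block matrices}
Choose coordinates $V=\R\oplus\R^m$ in which $\sigma=\diag(-1,I_m)$. Then
$v=(1,0)$ spans the $(-1)$-eigenspace of $\sigma$, and $H=0\oplus\R^m$ is its
fixed hyperplane. For a column $u$ and a row $\varphi$ of length $m$, put
\[
M(u,\varphi)=\begin{pmatrix}0&\varphi\\u&0\end{pmatrix}.
\]
The eigenspaces of conjugation by $\sigma$ give a splitting $\g=\kk\oplus\pp$,
where $\kk$ consists of the elements of $\g$ of the form $\diag(c,A)$ and $\pp$
of those of the form $M(u,\varphi)$.

For $X=M(u,\varphi)$ and $Y=M(w,\psi)$, consider the scalar
$\omega=\omega(X,Y)=\varphi w-\psi u$. Multiplying blocks, we find
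\begin{align}
[X,Y]&=\diag(\omega,\;u\psi-w\varphi),\label{eq:pp}\\
[\diag(c,A),X]&=M\bigl((A-cI_m)u,\;-\varphi(A-cI_m)\bigr).\label{eq:kp}
\end{align}
Substituting \eqref{eq:pp} into \eqref{eq:kp} gives
\[
[[X,Y],X]=M\bigl((\psi u-\omega)u-(\varphi u)w,\;
(\varphi w+\omega)\varphi-(\varphi u)\psi\bigr).
\]
Since $\psi u-\omega=(\varphi w+\omega)-3\omega$, this reads
\begin{equation}\label{eq:key}
[[X,Y],X]=(\varphi w+\omega)\,X-(\varphi u)\,Y-3\omega\,M(u,0).
\end{equation}

Irreducibility enters through the following lemma.

\begin{lemma}\label{lem:onto}
We have $\pp v=H$; that is, every column $u$ occurs in some
$M(u,\varphi)\in\pp$. Likewise, every row $\varphi$ occurs in some
$M(u,\varphi)\in\pp$.
\end{lemma}

\begin{proof}
The subspace $\R v\oplus\pp v$ is invariant under $\pp$, because $\pp v\subset H$
and $\pp H\subset\R v$. It is invariant under $\kk$, because $\kk v\subset\R v$
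and $DXv=[D,X]v+XDv\in\pp v$ for $D\in\kk$ and $X\in\pp$. It therefore equals $V$,
and $\pp v=H$. For the rows, apply this to the transposed Lie algebra $\g^\top$,
which is again irreducible and normalized by~$\sigma$.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
There are two cases.

\smallskip
\noindent\emph{Case 1: $\omega$ is not identically zero on $\pp$.}
Fix $Y\in\pp$ such that the linear form $\omega(\cdot,Y)$ on $\pp$ is nonzero. By
\eqref{eq:key}, if $X=M(u,\varphi)\in\pp$ and $\omega(X,Y)\neq0$, then
$M(u,0)\in\pp$. Such $X$ form the complement of a hyperplane in $\pp$, so they
span $\pp$. By linearity, $M(u,0)$ lies in $\pp$ for every $M(u,\varphi)\in\pp$,
and hence so does $M(0,\varphi)$. Index the coordinates by $0,\dots,m$. By
Lemma~\ref{lem:onto}, the algebra $\g$ contains the matrix units $E_{i0}$ and
$E_{0j}$ for $1\leq i,j\leq m$, and therefore their brackets
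$E_{ij}-\delta_{ij}E_{00}$. Together these span $\sll(V)$.

\smallskip
\noindent\emph{Case 2: $\omega$ vanishes on $\pp$.}
Then $\varphi w=\psi u$ whenever $M(u,\varphi)$ and $M(w,\psi)$ lie in $\pp$. As
$w$ is arbitrary by Lemma~\ref{lem:onto}, $u=0$ forces $\varphi=0$. So $\varphi$
is a linear function of $u$, and we may write
\[
\pp=\{M(u,-u^\top B)\mid u\in\R^m\}.
\]
The matrix $B$ is symmetric because $\omega$ vanishes, and invertible because
every row occurs. Let $f$ be the form with Gram matrix $\diag(1,B)$. Then
\[
\so_f(V)=\pp\oplus\{\diag(0,A)\mid BA\text{ is antisymmetric}\}.
\]
By \eqref{eq:pp}, the brackets of elements of $\pp$ are the matrices
$\diag(0,(wu^\top-uw^\top)B)$, and these span the second summand. Hence
$\so_f(V)\subset\g$.

Conversely, let $D=\diag(c,A)\in\kk$ and set $A'=A-cI_m$. By \eqref{eq:kp}, we
have $M(A'u,u^\top BA')\in\pp$ for all $u$, which means that $BA'=-A'^\top B$.
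Thus $D-c\,\Id=\diag(0,A')$ lies in $\so_f(V)$. Taking traces gives $c=0$, so
$D\in\so_f(V)$. This proves that $\g=\so_f(V)$.

Finally, let $\tau$ be any reflection normalizing $\g=\so_f(V)$, and let $v'$
span its $(-1)$-eigenspace. By Lemma~\ref{lem:onto} applied to $\tau$, each
vector fixed by $\tau$ is of the form $Xv'$ with $X\in\g$, and $f(Xv',v')=0$. The
two eigenspaces of $\tau$ are therefore $f$-orthogonal, so $\tau$ preserves $f$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Gamma=\rho(W)$ is irreducible and generated by reflections, and by
Theorem~\ref{thm:faithful} it is not virtually abelian. Its Zariski-closure $G$
lies in $\SL^\pm(V)$, so $\g\subset\sll(V)$. By Proposition~\ref{prop:irr}, we
may apply Theorem~\ref{thm:lie} to $\g$. Hence either $\g=\sll(V)$, or
$\g=\so_{f_0}(V)$ for a nondegenerate symmetric form $f_0$ preserved by all
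reflections in $\Gamma$, and thus by $\Gamma$. In both cases
$\dim\g\geq n(n-1)/2$, where $n=\dim V$.

In Item (\ref{item:O}), the kernel of $f$ is $\Gamma$-invariant, so $f$ is
nondegenerate. We have $G\subset\Or_f(V)$, and comparing dimensions gives
$\g=\so_f(V)$. Being Zariski-closed, $G$ then contains $\SO_f(V)$. It also
contains an element of determinant $-1$, so $G=\Or_f(V)$.

In Item (\ref{item:SL}), the form $f_0$ cannot exist, so $\g=\sll(V)$. Then $G$
contains $\SL(V)$ and an element of determinant $-1$, so $G=\SL^\pm(V)$.
\end{proof}

\begin{remark}
Only the first sentence of this proof refers to $W$. The conclusion of
Theorem~\ref{thm:main} therefore holds for every irreducible subgroup of $\GL(V)$
that is generated by reflections and is not virtually abelian, whether or not it
is discrete or finitely generated.
\end{remark}

\end{document}
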